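\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cI}{\mathcal{I}}

\begin{document}

\title{\bf $L^2$ stability of finitely and infinitely many Dirac solitons \\ in the massive Thirring model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a solution of the massive Thirring model stays, for all times, within an explicit $L^2$ distance of one exact soliton solution. The distance is controlled by the charge $D$ that the solitons do not carry. No smallness or separation is assumed, and infinitely many solitons are allowed. For $N$ solitons the bound is $C\sqrt{ND}$, and its growth in $N$ is optimal. As a consequence, every $N$-soliton is Lipschitz stable with constant $CN^{3/2}$. Here $C$ depends only on the total charge and on the distance from the algebraic limit.
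\end{abstract}

\section{Introduction}

The massive Thirring model (MTM)
\begin{equation}\label{MTM}
i(u_t+u_x)+v+u|v|^2=0,\qquad i(v_t-v_x)+u+v|u|^2=0
\end{equation}
is an integrable nonlinear Dirac equation \cite{KM}. Its energy has no sign, which makes the charge the natural measure of stability. We write $w=(u,v)$, denote the norm of $L^2(\R)$ by $\|\cdot\|$, and call $Q(w)=\|u\|^2+\|v\|^2$ the charge. Solutions are understood in the following sense.

\begin{thm}[\cite{Candy}]\label{Candy}
For every integer $m\ge0$, the system \eqref{MTM} is globally well-posed in $H^m(\R)$, with continuous dependence on the data, and $Q$ is conserved.
\end{thm}

The Lax operator of a solution $w$ defines a time-independent holomorphic function $a_w$ in the strip $0<\Im\zeta<\pi$; see Section 2. Its zeros $\zeta_j=s_j+i\gamma_j$, counted with multiplicity, are the \emph{eigenvalues} of $w$. The MTM soliton with eigenvalue $s+i\gamma$ is
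$$
u=ie^{-s/2}\sin\gamma\,\sech(\xi-\tfrac{i\gamma}2)e^{-i\eta},\qquad
v=-ie^{s/2}\sin\gamma\,\sech(\xi+\tfrac{i\gamma}2)e^{-i\eta},
$$
where $\xi=(x\cosh s+t\sinh s)\sin\gamma$ and $\eta=(t\cosh s+x\sinh s)\cos\gamma$. It has velocity $-\tanh s$ and charge $4\gamma$.

Let $\Lambda=(\zeta_j)$ be a finite or infinite family of eigenvalues of $w$, each repeated at most as often as its multiplicity. Put
$$
D=Q(w)-4\sum_j\gamma_j,\qquad \ell=\Big|\bigcup_j\,[s_j-1,s_j+1]\Big| .
$$
The \emph{deficit} $D$ is nonnegative. We call $w$ a \emph{pure soliton solution} if the family of all its eigenvalues has deficit zero, and an \emph{$N$-soliton} if that family also has $N$ members. Multiple eigenvalues and equal velocities are allowed. Our main result is the following.

\begin{thm}\label{main}
For all $Q_0,\kappa>0$ there is $C=C(Q_0,\kappa)$ with the following property. Let $w\in C(\R;L^2)$ be a solution with $Q(w)\le Q_0$. Let $\Lambda$ be a nonempty family of its eigenvalues with $\gamma_j\le\pi-\kappa$ and $\ell<\infty$. Then there is a pure soliton solution $S$ with eigenvalues $\Lambda$ such that
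\begin{equation}\label{mainbound}
\sup_{t\in\R}\|w(t)-S(t)\|^2\le C\Big(\ell D+\sum_j\min(\gamma_j,D)\Big).
\end{equation}
In particular, if $\Lambda$ has $N$ members, then the left side is at most $3CND$.
\end{thm}

The constant is independent of the number, size, spacing and velocities of the solitons. No modulation parameters appear. Two stability statements follow.

\begin{thm}\label{lip}
Let $S_0$ be an $N$-soliton, $N\ge1$, with $Q(S_0)\le Q_0$ and $\gamma_j\le\pi-\kappa$. Let $w$ be any solution and $\epsilon=\|w(0)-S_0(0)\|$. Then there is a pure soliton solution $S$, whose eigenvalues are at most $N$ of the eigenvalues of $w$, such that
$$
\sup_{t\in\R}\|w(t)-S(t)\|\le CN^{3/2}\epsilon,\qquad C=C(Q_0,\kappa).
$$
Each eigenvalue $\zeta$ of $S$ satisfies $|a_{S_0}(\zeta)|\le C\epsilon(\Im\zeta)^{-1/2}$. If $\epsilon^2\le\min_j\gamma_j/(CN)$, then $S$ is an $N$-soliton and the bound improves to $CN\epsilon$.
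\end{thm}

\begin{cor}\label{infinite}
Let $S_0$ be a pure soliton solution with infinitely many eigenvalues and $\sum\gamma_j|s_j|<\infty$. For every $\eta>0$ there is $\epsilon>0$ such that every solution $w$ with $\|w(0)-S_0(0)\|\le\epsilon$ satisfies $\sup_t\|w(t)-S(t)\|\le\eta$ for some $N$-soliton $S$. The eigenvalues of $S$ lie within $\eta$ of $N$ eigenvalues of $S_0$ which carry all but $\eta$ of its charge.
\end{cor}

One might hope for a bound $CD$ in Theorem \ref{main}, or $C\epsilon$ in Theorem \ref{lip}. Both are false.

\begin{prop}\label{sharp}
For every $N\ge1$ there is a solution $w$ of charge $1$ with $N+1$ simple eigenvalues, all with $\gamma_j=1/(4N+4)$, which has two properties. First, $w(0)$ lies within $\sqrt{2/N}$ of an $N$-soliton of charge at most $1$. Second, $\sup_t\|w(t)-S(t)\|\ge\frac12$ for every pure soliton solution $S$ whose eigenvalues form a proper subset of those of $w$.
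\end{prop}

Any $N$ of these eigenvalues have deficit $1/(N+1)$, so the bound $CND$ is optimal. The best power of $N$ in Theorem \ref{lip} lies between $1/2$ and $3/2$; we have not determined it. We also do not know whether $\ell$ can be replaced by $1$ in \eqref{mainbound}. We do not treat the limit $\gamma\to\pi$, in which the solitons become algebraic.

Contreras, Pelinovsky and Shimabukuro \cite{CPS} proved $L^2$ orbital stability of one MTM soliton, following the $H^1$ result of \cite{PS}. Their theorem is contained in the case $N=1$ of Theorem \ref{lip}. Saalmann \cite{Saal} and He, Liu and Qu \cite{HLQ} proved asymptotic stability of MTM multi-solitons with generic spectral data in weighted Sobolev spaces.

For the cubic NLS equation, the B\"acklund approach to $L^2$ stability is due to Mizumachi and Pelinovsky \cite{MP}; see \cite{CoP} for multi-solitons. The work closest to ours is that of Koch and Tataru \cite{KT}. They proved that a small perturbation of an NLS $N$-soliton stays Lipschitz close to one exact $N$-soliton, even when eigenvalues collide. Their constants are uniform for fixed $N$ and for eigenvalues in a compact set. Orbital stability of KdV multi-solitons in $H^{-1}$ is proved in \cite{KV}, and infinite-order solitons of the Benjamin--Ono equation are studied in \cite{GG}.

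From \cite{MP,CPS,KT} we take the idea of removing the solitons and regarding the remaining charge as a Lyapunov functional. Estimating the B\"acklund transformations one at a time would lose a constant at each step. Instead, we compare the Jost matrices of $w$ and $S$ in a single contour integral.

Section 2 introduces the Jost functions and the B\"acklund transformation and outlines the proof. Section 3 bounds the deficit of a perturbed $N$-soliton. Section 4 bounds the distance in terms of the deficit. Section 5 completes the proofs.

\section{B\"acklund transformation for the MTM system}

From now on $\kappa\le1$ and $\theta=\pi-\kappa/2$. Constants in $\lesssim$ and $O(\cdot)$, as well as $C$ and a small number $c_0$, depend only on $Q_0$ and $\kappa$. Matrices carry the Hilbert--Schmidt norm.

Put $\zeta=s+iy$, $\lambda=e^{\zeta/2}$ and $[f]=\left(\begin{smallmatrix}0&\bar f\\ f&0\end{smallmatrix}\right)$. The system \eqref{MTM} is the compatibility condition of $\phi_x=L\phi$ and $\phi_t=A\phi$, where \cite{KM,CPS}
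\begin{align}
L&=\tfrac i2\sinh\zeta\,\sigma_3+\tfrac i4(|u|^2-|v|^2)\sigma_3+\tfrac i2(\lambda^{-1}[u]-\lambda[v]),\label{L}\\
A&=\tfrac i2\cosh\zeta\,\sigma_3-\tfrac i4|w|^2\sigma_3-\tfrac i2(\lambda^{-1}[u]+\lambda[v]).\notag
\end{align}
Let $\Theta=\frac i2(x\sinh\zeta+t\cosh\zeta)$ and $\beta=\cosh s\sin y$. The Hermitian part of $L$ is
\begin{equation}\label{herm}
H=-\tfrac\beta2\sigma_3+\tfrac12\sin\tfrac y2\,\big(e^{-s/2}[u]+e^{s/2}[v]\big).
\end{equation}
Define $X^\dagger=\sigma_2\bar X\sigma_2=(\adj X)^*$ and $X^\#(\zeta)=X(\bar\zeta)^\dagger$. These operations preserve products. We have $L^\#=L$ and $A^\#=A$, and $X^\dagger=-X$ for Hermitian traceless $X$. We call a matrix \emph{twisted} if its diagonal entries are even in $\lambda$ and its other entries are odd.

\begin{lem}\label{jost}
For $w\in L^2$ and $0<y<\pi$, there are unique solutions $me^{\Theta}$ and $ne^{-\Theta}$ of $\phi_x=L\phi$ with $m\to e_1$ as $x\to+\infty$ and $n\to e_2$ as $x\to-\infty$. The matrix $M_w=(m,n)$ is holomorphic in $\zeta$, and $a_w=\det M_w$ is independent of $x$. The limits of $M_w$ at $+\infty$ and $-\infty$ are $\diag(1,a_w)$ and $\diag(a_w,1)$. Moreover $n_1\in L^2$ and
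\begin{equation}\label{energy}
|n|^2\le e^{Q\tan(y/2)},\qquad \beta\int\frac{|n_1|^2}{|n|^2}\,dx\le Q\tan\tfrac y2-2\log|a_w|,
\end{equation}
and the same holds with $m,m_2$ in place of $n,n_1$. If $\|w\|+\|f\|\lesssim1$, $|\tau|\le1$ and $y\le\pi-\kappa/4$, then
\begin{equation}\label{deriv}
\sup_x|\partial_\tau^kM_{w+\tau f}|\lesssim\big(\|f\|/\sqrt y\big)^k,\qquad 0\le k\le4 .
\end{equation}
\end{lem}

\begin{proof}
Suppose first that the potentials have compact support. If $\nu_x=(L+\frac i2\sinh\zeta)\nu+F+F_0e_1$, then \eqref{herm} and the Cauchy--Schwarz inequality give
$$
(|\nu|^2)_x+\beta|\nu_1|^2\le\tan\tfrac y2\,|w|^2|\nu|^2+2|F||\nu|+2|F_0||\nu_1| .
$$
For $\nu=n$ this proves \eqref{energy}. In general, Gronwall's inequality yields
$$
\|\nu\|_{L^\infty}+\beta^{1/2}\|\nu_1\|\lesssim|\nu(-\infty)|+\|F\|_{L^1}+\beta^{-1/2}\|F_0\| .
$$
Apply this to $\nu=\partial_\tau^kn$. The off-diagonal entries of $\partial_\tau L$ have $L^2$ norm $O(\|f\|\sqrt{\cosh s})$. We put the $(1,2)$ entry into $F_0$. The $(2,1)$ entry multiplies a first component and goes into $F$. The diagonal entries of $\partial_\tau L$ and $\partial^2_\tau L$ have $L^1$ norms $O(\|f\|)$ and $O(\|f\|^2)$, and also go into $F$. Induction gives \eqref{deriv} for $n$, and $m$ is treated symmetrically. These estimates extend the construction to $L^2$ by density.

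For large $X$, the potential $w1_{x>X}$ has $a\neq0$ by \eqref{deriv}. Its Jost solutions form a basis on $x>X$. Hence a solution $\phi$ that is not proportional to $me^\Theta$ grows exponentially at $+\infty$. The same argument applies at $-\infty$, and uniqueness follows.
\end{proof}

The last paragraph also shows that, for such $\phi$, the ratio $\phi_1/\phi_2$ tends to zero and is square integrable near $+\infty$. If in addition $w\in L^1$, the ratio is integrable there, because Duhamel's formula gives $n_1\in L^1$.

Smooth compactly supported data give smooth solutions, which remain compactly supported by finite speed of propagation. For them $M_w$ is entire in $\zeta$, and $M_we^{\Theta\sigma_3}$ solves both Lax equations. Thus $a_w$ is conserved, and by density it is conserved for all solutions.

For $\zeta_j=s_j+i\gamma_j$ with $0<\gamma_j<\pi$, put
$$
b_j(\zeta)=\frac{\sinh\frac12(\zeta-\zeta_j)}{\sinh\frac12(\zeta-\bar\zeta_j)} .
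$$
Then $g_j=-\log|b_j|$ is the Green function of the strip. It satisfies
\begin{equation}\label{green}
g_j=\frac12\log\Big(1+\frac{2\sin y\sin\gamma_j}{\cosh(s-s_j)-\cos(y-\gamma_j)}\Big),\qquad \int_\R g_j\,ds\le2\pi\min(y,\gamma_j).
\end{equation}
Indeed, the integral equals $2\min(y,\gamma_j)(\pi-\max(y,\gamma_j))$. An \emph{elementary factor} at $\zeta_j$ is a matrix
\begin{equation}\label{T}
T=\frac1{2\sinh\frac12(\zeta-\bar\zeta_j)}
\begin{pmatrix}2\sinh(\frac{\zeta-s_j}2+i\vartheta)&c\\-\bar c&2\sinh(\frac{\zeta-s_j}2-i\vartheta)\end{pmatrix},
\end{equation}
where $|\vartheta|\le\gamma_j/2$ and $|c|^2=2\cos2\vartheta-2\cos\gamma_j\le\gamma_j^2$. It is twisted and is unitary for real $\zeta$. We have $\det T=b_j$ and $T^\#=T/b_j$, and $\adj T$ is again an elementary factor. For $\vartheta=\gamma_j/2$ we have $T=\diag(1,b_j)$, and for $\vartheta=-\gamma_j/2$ we have $T=\diag(b_j,1)$.

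Given a vector $\phi\ne0$, choose
$$
\Delta=e^{i\gamma_j/2}|\phi_1|^2+e^{-i\gamma_j/2}|\phi_2|^2,\qquad e^{i\vartheta}=\bar\Delta/|\Delta|,\qquad c=-2i\sin\gamma_j\,\phi_1\bar\phi_2/|\Delta| .
$$
Substitution shows that $T(\zeta_j)\phi=0$. Up to a sign, the next transformation is that of \cite{CPS}; see \cite{Deg} for Darboux matrices of the MTM.

\begin{prop}\label{back}
Let $w\in L^2$, let $\phi\neq0$ solve $\phi_x=L_w(\zeta_j)\phi$, and define $T$ as above. Put
\begin{equation}\label{BT}
\tilde u=e^{2i\vartheta}u-e^{-s_j/2}e^{i\vartheta}\bar c,\qquad \tilde v=e^{-2i\vartheta}v+e^{s_j/2}e^{-i\vartheta}\bar c .
\end{equation}
Then $T_x=L_{\tilde w}T-TL_w$, and the following hold.
\begin{itemize}
\item[(i)] If $\phi$ is proportional to neither Jost solution, then $M_{\tilde w}=TM_w$ and $Q(\tilde w)=Q(w)+4\gamma_j$. If also $w\in L^1$, then $\tilde w\in L^1$.
\item[(ii)] If $\phi$ is proportional to both, then $M_w=(\adj T)M_{\tilde w}$ and $Q(\tilde w)=Q(w)-4\gamma_j$.
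\item[(iii)] If $w$ is a smooth solution and also $\phi_t=A_w\phi$, then $T_t=A_{\tilde w}T-TA_w$, and $\tilde w$ is a smooth solution.
\end{itemize}
\end{prop}

\begin{proof}
The matrix $\tilde L=(T_x+TL)T^{-1}$ is rational in $\lambda$, twisted and traceless, and $\tilde L^\#=\tilde L$. It is regular at $\zeta_j$, because the residue of $T^{-1}$ has range $\mathbb C\phi$ and $(T_x+TL)\phi=(T\phi)_x=0$. By symmetry, its only poles are $\lambda=0,\infty$. So it has the form \eqref{L} for some $\tilde u,\tilde v$, except that $k=\frac14(|u|^2-|v|^2)$ is replaced by an unknown real function $\tilde k$.

Clear the denominator in $T_x=\tilde LT-TL$. The coefficients of $\lambda^{\pm2}$ give \eqref{BT}, and those of $\lambda^{\pm1}$ give
$$
\vartheta_x=\tilde k-k+\tfrac12(|\tilde v|^2-|v|^2)=k-\tilde k+\tfrac12(|\tilde u|^2-|u|^2).
$$
Hence $\tilde L=L_{\tilde w}$ and $4\vartheta_x=|\tilde w|^2-|w|^2$. The same computation for $A$ proves (iii).

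In case (i), the remark after Lemma \ref{jost} shows that $c\in L^2$, that $c\in L^1$ if $w\in L^1$, and that $\vartheta\to\pm\gamma_j/2$ as $x\to\pm\infty$. In case (ii), $c\in L^2$ and $\vartheta\to\mp\gamma_j/2$. This gives the charges. The formulas for $M$ follow from the uniqueness of the Jost solutions.
\end{proof}

Starting from zero, $N$ transformations of type (i) and (iii) produce a smooth $N$-soliton $S$ with $S(t)\in L^1\cap L^2$. Its Jost matrix is a product of elementary factors, and $M_Se^{\Theta\sigma_3}$ solves both Lax equations. By finite speed of propagation, $S$ is a solution in the sense of Theorem \ref{Candy}.

\begin{prop}\label{match}
Let $\zeta_1,\dots,\zeta_N$ be eigenvalues of a solution $w$, and let $B=b_1\cdots b_N$.
\begin{itemize}
\item[(i)] At each time $M_w=VM_p$, where $V$ is a product of elementary factors at $\zeta_1,\dots,\zeta_N$ and $Q(p)=D$. In particular, $D\ge0$ and $a_w=Ba_p$.
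\item[(ii)] There is an $N$-soliton $S$ with these eigenvalues, called the \emph{matched solution}, such that $R=M_wM_S^{-1}$ is holomorphic in the strip at $(x,t)=(0,0)$. If $w$ has smooth compactly supported data, this holds for all $(x,t)$.
\end{itemize}
In every factor of $V$ and of $M_S$, we have $\vartheta\to\pm\gamma_j/2$ as $x\to\pm\infty$.
\end{prop}

\begin{proof}
For (i), apply Proposition \ref{back}(ii) $N$ times.

For (ii), let $S^{(0)}=0$. Suppose that $R_{k-1}=M_wM_{S^{(k-1)}}^{-1}$ is holomorphic at $(x,t)=(0,0)$. Its determinant vanishes at $\zeta_k$, while the columns of $M_w=R_{k-1}M_{S^{(k-1)}}$ never vanish. So $\ker R_{k-1}(\zeta_k)$ is a line, and this line contains neither column of $M_{S^{(k-1)}}(\zeta_k)$. Let $\phi$ be the solution of both Lax equations for $S^{(k-1)}$ at $\zeta_k$ whose value at the origin spans this line. Proposition \ref{back} gives $S^{(k)}$ and $T_k$, and $R_k=R_{k-1}T_k^{-1}$ is holomorphic at the origin. Take $S=S^{(N)}$.

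For smooth compactly supported data, $R_x=L_wR-RL_S$ and $R_t=A_wR-RA_S$. These equations have coefficients entire in $\zeta$, so they propagate holomorphy.
\end{proof}

The proof of stability now has three steps.

\medskip\noindent\emph{Step 1: From a perturbed multi-soliton to a small solution.} We select at most $N$ eigenvalues of $w$ whose deficit is $O(N^2\epsilon^2)$. Removing them leaves a small potential $p$.

\medskip\noindent\emph{Step 2: Time evolution.} The deficit is conserved, and $R$ stays holomorphic.

\medskip\noindent\emph{Step 3: From a small solution to a perturbed multi-soliton.} At a fixed time we use the identity $\|w-S\|^2=D-2\Re\langle w-S,S\rangle$. Holomorphy of $R$ turns the scalar product into a contour integral that contains the small factor $R-I$.

\section{From a perturbed multi-soliton to a small solution}

\begin{lem}\label{deficit}
In the setting of Theorem \ref{lip}, suppose that $0<N\epsilon\le c_0$. Then $w$ has a family of at most $N$ eigenvalues with $\gamma\le\pi-3\kappa/4$ and $D\lesssim N^2\epsilon^2$. If $\epsilon^2\le\min\gamma_j/(CN)$, there is such a family with exactly $N$ members and $D\lesssim N\epsilon^2$.
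\end{lem}

\begin{proof}
Let $w_\tau=S_0(0)+\tau(w(0)-S_0(0))$ and $a_\tau=a_{w_\tau}$ for $|\tau|\le1$. Then $a_0=B=\prod b_j$, the product being over the eigenvalues of $S_0$. By \eqref{deriv} and Cauchy's estimate,
\begin{equation}\label{atau}
|\partial_\zeta^i\partial_\tau^ka_\tau|\lesssim y^{-i}(\epsilon/\sqrt y)^k\qquad(0<y\le\theta,\ i\le1,\ k\le2).
\end{equation}

\emph{Step 1: A short contour.} Let $g=-\log|B|$. By \eqref{green} and $4\sum\gamma_j\le Q_0$, we have $g\le C_0$ for $y\ge\pi-3\kappa/4$. The flux of $g$ through each regular level curve is $2\pi N$. The coarea formula therefore gives $\iint_{g<C_0+2}|\nabla g|^2\lesssim N$. Hardy's inequality in $y$, applied to $\min(g,C_0+2)$, gives $\iint_{g>C_0+1}y^{-2}\lesssim N$. By the Cauchy--Schwarz inequality and the coarea formula, some regular value $\nu\in(C_0+1,C_0+2)$ satisfies
\begin{equation}\label{length}
\int_{g=\nu}\frac{|d\zeta|}y\lesssim N .
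\end{equation}

Put $y_0=K\epsilon^2$ and $Y=2Ny_0$, where $K$ is a large constant and $c_0$ is small in terms of $K$. For $y_0\le y\le\theta$ we have $|a_\tau-B|\lesssim K^{-1/2}$. Hence $|a_\tau|\gtrsim1$ at those points of this strip where $g\le\nu$. Adjust $K$ so that the line $y=y_0$ is transversal to $\{g=\nu\}$ and contains no zero of $a_0$ or $a_{\pm1}$.

Let $\mathcal O=\{g>\nu,\ y>y_0\}$. Its boundary consists of a set $\Gamma\subset\{g=\nu\}$ and of $J+iy_0$, where $J=\{s:g(s+iy_0)>\nu\}$. The function $|B(s+iy_0)|^2$ is rational in $e^s$ of degree at most $2N$, so $J$ consists of at most $N$ intervals. By \eqref{green}, $|J|\lesssim Ny_0$.

Let $\psi$ be harmonic in $\mathcal O$, of class $C^1$ up to the boundary, and zero on $J+iy_0$. For $\tau=0,\pm1$, Green's formula gives
\begin{equation}\label{GF}
2\pi\sum_{\zeta\in\mathcal O,\,a_\tau(\zeta)=0}\psi(\zeta)
=\int_\Gamma\big(\psi\,\partial_{\mathbf n}\log|a_\tau|-\log|a_\tau|\,\partial_{\mathbf n}\psi\big)|d\zeta|+\int_J\log|a_\tau|\,\partial_y\psi\,ds .
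\end{equation}

\emph{Step 2: A second difference.} Let $F(\tau)=Q(w_\tau)-4\sum(\Im\zeta-y_0)$, summed over the zeros of $a_\tau$ in $\mathcal O$. Then $F\ge0$ by Proposition \ref{match}, and $F(0)\le4Ny_0$. Use \eqref{GF} with $\psi=y-y_0$. By \eqref{atau} and \eqref{length}, the second $\tau$-derivative of the integral over $\Gamma$ is $O(N\epsilon^2)$. Therefore
\begin{equation}\label{F1}
F(1)\le F(1)+F(-1)\lesssim Ny_0+\sum_{\tau=0,\pm1}\int_J\big|\log|a_\tau(s+iy_0)|\big|\,ds .
\end{equation}
By \eqref{green}, $g_j\lesssim y/\gamma_j$ for $y\le\gamma_j/2$. So if $\epsilon^2\le\min\gamma_j/(CN)$, then $g\le1$ for $y\le y_0$ and $J$ is empty. Rouch\'e's theorem then gives exactly $N$ zeros of $a_1$ in $\mathcal O$, and their deficit is at most $F(1)\lesssim N\epsilon^2$. This proves the second assertion.

In general, let $J'=\{s:g(s+2iy_0)>\nu\}$. The set $J\cup J'$ consists of at most $2N$ intervals $J_k$, of total length $O(Ny_0)$. The function $\log(C/|a_\tau|)$ is nonnegative and superharmonic for $y_0\le y\le\theta$. It is $O(1)$ at $s'+2iy_0$ whenever $s'$ is an endpoint of some $J_k$. On $J_k+iy_0$, the Poisson kernel of this strip at $s'+2iy_0$ is $\gtrsim y_0/(y_0+|J_k|)^2$. Hence the integrals in \eqref{F1} are $\lesssim\sum_k(y_0+|J_k|)^2/y_0\lesssim N^2y_0$. Thus $F(1)\lesssim N^2y_0$.

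\emph{Step 3: Low eigenvalues carry little charge.} Choose a smooth function $0\le\chi\le1$ which vanishes on $J$, equals $1$ outside the $y_0$-neighborhood of $J$, and satisfies $|\chi^{(k)}|\lesssim y_0^{-k}$ for $k\le2$. Let $\psi$ be the Poisson extension of $Y\chi$ to the half-plane $y>y_0$. Then $0\le\psi\le Y$ and $|\nabla\psi|\lesssim Y/y$, and $\partial_y\psi\ge0$ on $J+iy_0$. Since $|\{\chi<1\}|\lesssim Y$, we also have $\psi\gtrsim\min(y-y_0,Y)$.

Now use \eqref{GF} with $\log|a_1|\le C$, together with \eqref{atau} and \eqref{length}. We obtain $\sum\min(\Im\zeta-y_0,Y)\lesssim NY$, summed over the zeros of $a_1$ in $\mathcal O$. Let $\Lambda$ consist of those zeros with $\Im\zeta>Y$. Its deficit is at most $F(1)+O(NY)\lesssim N^2\epsilon^2$.

\emph{Step 4: $\Lambda$ has at most $N$ members.} We use a dimension count in the style of Adamyan, Arov and Krein \cite{AAK}. Suppose that $\zeta_0',\dots,\zeta_N'$ belong to $\Lambda$, and let $B_1$ be the product of the corresponding factors $b$. By \eqref{green}, $|B_1|\gtrsim1$ on the lines $y=y_0$ and $y=\theta$, with a constant independent of $K$. In the variable $z=e^\zeta$, put
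$$
r(z)=\prod_{j=1}^N(z-\bar z_j)\Big/\prod_{k=0}^N(z-\bar z_k').
$$
This function belongs to the Hardy space of the upper half-plane. So its $L^2$ norm on any ray is at most its $L^2$ norm on $\R$. On $\R$, the function $r^2B/B_1$ equals $|r|^2$ up to a unimodular constant.

Deform $\R$ to the boundary of the sector $y_0<\arg z<\theta$. The function $r^2a_1/B_1$ is holomorphic in this sector, so
$$
\int_\R|r|^2dz=\Big|\oint r^2\,\frac{B-a_1}{B_1}\,dz\Big|\lesssim K^{-1/2}\int_\R|r|^2dz .
$$
This is impossible for large $K$.
\end{proof}

\section{From a small solution to a perturbed multi-soliton}

In this section, $w$ has smooth compactly supported data and satisfies the hypotheses of Theorem \ref{main} with a finite family $\Lambda$. Let $S$ be the matched solution, and fix a time. Fix $h>0$ with $h\ge D$ and $\ell h\le c_0$. Put
$$
\delta w=w-S,\qquad\delta L=L_w-L_S,\qquad\varepsilon=\|\delta w\|,\qquad\mu=\ell h+\sum_j\min(\gamma_j,h).
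$$
Our aim is to prove
\begin{equation}\label{aim}
|\Re\langle\delta w,S\rangle|\lesssim\mu+\varepsilon\sqrt\mu .
\end{equation}
Note that $\delta L\in L^1(dx)$, which justifies the interchanges of integrals below. The diagonal entries of $\delta L$ have $L^1$ norm $O(\varepsilon)$.

With $V$ and $p$ from Proposition \ref{match}, let
$$
U=M_S,\qquad G=M_p,\qquad R=VGU^{-1},\qquad\Sigma=U\sigma_3U^{-1}.
$$
Then $\det R=a_p$, $R^\#=VG^\#U^{-1}$, $\Sigma^\#=-\Sigma$ and $\Sigma_x=[L_S,\Sigma]$. The matrix $\Sigma$ is twisted and rational in $\lambda$. Expanding its equation in powers of $\lambda$ gives
\begin{equation}\label{exp}
\Sigma=\sigma_3-2\lambda^{-1}[v_S]+O(\lambda^{-2})\quad(\lambda\to\infty),\qquad
\Sigma=\sigma_3-2\lambda[u_S]+O(\lambda^2)\quad(\lambda\to0).
\end{equation}
Finally, let
$$
d(s)=\min_j|s-s_j|,\qquad\cI=\{d\le1\},\qquad\omega=e^{-d/2},\qquad q(s)=\sum_j\gamma_je^{-|s-s_j|/2}.
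$$
Then $|\cI|=\ell$ and $\int\omega\lesssim\ell$, while $\sup q+\int q\lesssim1$. Let $\Omega$ be the set of points with $|y|\le\pi$ at which $d(s)\ge1$ or $|y|\ge\theta$.

\begin{lem}\label{basic}
The following bounds hold uniformly in $x$, or in $L^2(dx)$ where a norm is indicated.
\begin{itemize}
\item[(i)] On $\Omega$, each of $U^{\pm1},V^{\pm1}$ is within $O(q(s))$ of a diagonal unitary matrix.
\item[(ii)] On $\Omega$, $\|\lambda^{\pm1}(\Sigma-\sigma_3)\|\lesssim1$. For $|y|=\theta$, the diagonal entries of $\lambda^{\pm1}(\Sigma-\sigma_3)$ have norm $O(q(s))$.
\item[(iii)] For $\pi/2\le y\le\theta$, the diagonal entries of $G-I$ and the function $a_p-1$ are $O(h)$. The off-diagonal entries of $G$ are $O(\sqrt h)$.
\item[(iv)] For $0\le y\le\theta$, $|R|\lesssim1$. For $y=0$, $|R|^2=2$.
\end{itemize}
\end{lem}

\begin{proof}
(i) On $\Omega$ we have $|\sinh\frac12(\zeta-s_j\pm i\gamma_j)|\gtrsim e^{|s-s_j|/2}$. In \eqref{T} we have $|c|\le\gamma_j$ and
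$$
T_{11}=\cos(\vartheta-\tfrac{\gamma_j}2)+i\sin(\vartheta-\tfrac{\gamma_j}2)\coth\tfrac12(\zeta-\bar\zeta_j).
$$
Similar formulas hold for $T_{22}$ and for $T^{-1}$. So $T^{\pm1}$ is within $O(\gamma_je^{-|s-s_j|/2})$ of a diagonal unitary matrix. Multiply these estimates and use $4\sum\gamma_j\le Q_0$.

(ii) On $\Omega\cap\{0<y\le\theta\}$, \eqref{green} gives $-\log|B|\lesssim y$. Then \eqref{energy} gives $\cosh s\,(\|U_{12}\|^2+\|U_{21}\|^2)\lesssim1$. Since $\Sigma-\sigma_3=[U,\sigma_3]U^{-1}$, the first claim follows there, and by symmetry on $\Omega\cap\{|y|\le\theta\}$.

The function $\lambda^{\pm1}(\Sigma-\sigma_3)$ is rational in $\lambda$, has a denominator independent of $x$, and is bounded at $0$ and $\infty$. By interpolation, the coefficients of its numerator lie in $L^2(dx)$. The maximum principle in $\theta\le y\le2\pi-\theta$ therefore covers the rest of $\Omega$. The diagonal entries of $\Sigma-\sigma_3$ are $\pm2U_{12}U_{21}/B$, so the second claim follows from (i).

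(iii) We have $M_{-p}=\sigma_3M_p\sigma_3$. Hence the diagonal entries and the determinant of $M_{\tau p}$ are even in $\tau$. Apply Taylor's formula and \eqref{deriv}.

(iv) For real $\zeta$, the matrix $L$ is skew-Hermitian. So $M_w$ has unit columns and $|R|^2=2$. For $y=\theta$, use (i) and (iii). For each $x$, $R$ is bounded and holomorphic in between, and the maximum principle applies.
\end{proof}

The next lemma is the source of smallness near the real axis. We write $k(\zeta)=\pi^{-1/2}e^{-\zeta^2}$.

\begin{lem}\label{jump}
For $y=0$ and $y=h$, and for all $x$,
$$
\int_\R|R-R^\dagger|^2(s+iy)\,\omega(s)\,ds\lesssim h .
$$
\end{lem}

\begin{proof}
We have $|R-R^\dagger|^2=2|R|^2-4\Re a_p$. For $y=0$ this equals $4(1-\Re a_p)$. The entire function $\tilde\omega=k*\omega$ satisfies $\tilde\omega\gtrsim\omega$ on $\R$, and $|\tilde\omega(\zeta)|\lesssim\omega(s)$ for $|y|\le\pi$. Move $\int(1-a_p)\tilde\omega\,d\zeta$ from $\R$ to the line $y=\pi/2$. There $a_p=1+a^{(2)}+O(h^2)$ by \eqref{deriv} and evenness, where $a^{(2)}$ is quadratic in $p$. The error contributes $O(\ell h^2)=O(h)$.

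Write $p=(p_1,p_2)$. Iterating the equation for $n$ twice and using Plancherel's theorem, we find
$$
a^{(2)}=-\frac i4\big(\|p_1\|^2-\|p_2\|^2\big)+\frac i4\int_\R f_\xi(\zeta)\,d\xi,\qquad
f_\xi=\frac{|\hat p_1|^2e^{-\zeta}+|\hat p_2|^2e^{\zeta}-2\Re(\hat p_1\overline{\hat p_2})}{\xi-\sinh\zeta}.
$$
The constant term does not contribute to $\Re\int a^{(2)}\tilde\omega\,d\zeta$, because $\int\tilde\omega\,d\zeta$ is real.

The function $f_\xi$ is real on $\R$. It has at most one pole in $|y|\le\pi/2$, at the real point where $\sinh\zeta=\xi$, and the residue there is $O(|\hat p(\xi)|^2)$. The imaginary part of $\int_{y=\pi/2}f_\xi\tilde\omega\,d\zeta$ is $\frac1{2i}$ times the difference of the integrals over $y=\pm\pi/2$. So it is $O(|\hat p(\xi)|^2)$. Integration in $\xi$ proves the claim for $y=0$.

The function $|R-R^\dagger|^2$ is bounded and subharmonic in $0\le y\le\theta$. On $y=\theta$ it is $O(h+q(s))$, by Lemma \ref{basic}(i) and (iii). At height $h$, the Poisson kernels of the lower and upper sides of the strip have integrals $O(1)$ and $O(h)$ against $e^{|s|/2}$. Since $\omega(s)\le e^{|s-s'|/2}\omega(s')$ and $\int(h+q)\omega\lesssim1$, the claim for $y=h$ follows.
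\end{proof}

Let $\mathcal G$ equal $G$ for $y>0$ and $G^\#$ for $y<0$, and let $\mathcal R=V\mathcal GU^{-1}$. Then $\mathcal R$ is holomorphic in both half-strips. On the real axis $U$ and $V$ are unitary, so the jump of $\mathcal G$ has norm $|R-R^\dagger|$.

We write $\Res$ for the sum of the residues at all the points $\zeta_j$ and $\bar\zeta_j$. Suppose that $f$ is even and rational in $\lambda$, is bounded at $0$ and $\infty$, and has no other poles in $|y|\le\pi$. Then periodicity gives
\begin{equation}\label{period}
\Res f=f|_{s=+\infty}-f|_{s=-\infty}.
\end{equation}

\begin{lem}\label{residue}
Let $r\in\{2,\infty\}$, and let $Z$ be an entry of $\mathcal G-I$, with boundary values $Z_\pm$ on $\R$. Let $F(x,\zeta)$ be rational in $\lambda$ and bounded at $0$ and $\infty$, with poles in $|y|\le\pi$ only at the points $\zeta_j,\bar\zeta_j$. Assume that $\|F\|_{L^r_x}\lesssim1$ on $\Omega$. If $Z$ is diagonal, assume that $F$ is even in $\lambda$. Otherwise assume that $F$ is odd and that $\|F\|_{L^r_x}\lesssim q(s)$ for $|y|=\theta$. Then
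$$
\Big\|2\pi i\Res(FZ)-\int_\cI F\,(Z_+-Z_-)\,ds\Big\|_{L^r_x}\lesssim\sqrt{\ell h}.
$$
\end{lem}

\begin{proof}
Put $\tilde F=0$ if $F$ is odd, and $\tilde F(\zeta)=\int k(\zeta-s')F(s'+i\pi)\,ds'$ if $F$ is even. Then $\tilde F$ is entire, and $\|\tilde F\|_{L^r}\lesssim1$ for $|y|\le\pi$. We claim that
\begin{equation}\label{decay}
\|F-\tilde F\|_{L^r}\lesssim\omega(s)\quad\text{on }\Omega .
\end{equation}
This is clear if $d(s)\le3$. Otherwise, expand $F$ in a Laurent series in $\lambda$ on the annulus $|s'-s|\le d(s)-1$. Let $F_0$ be the constant term, which vanishes for odd $F$. Cauchy's estimates give $\|F(\zeta')-F_0\|_{L^r}\lesssim e^{|s'-s|/2}\omega(s)$ for $|s'-s|\le d(s)-2$. For the other points $\zeta'\in\Omega$ this bound is trivial. Since $\int k(\zeta-s')\,ds'=1$, \eqref{decay} follows.

We have $\Res(FZ)=\Res((F-\tilde F)Z)$. Apply the residue theorem in the strips $0<y<\theta$ and $-\theta<y<0$. By Lemma \ref{basic}(iii), the lines $|y|=\theta$ contribute $O(h\int\omega)$ in the diagonal case and $O(\sqrt h\int q)$ in the other case. On the real axis, we must discard $F-\tilde F$ outside $\cI$ and $\tilde F$ on $\cI$. Both are $O(\omega)$ in $L^r$. The norm of the jump of $\mathcal G$ is independent of $x$. So, by Lemma \ref{jump} and the Cauchy--Schwarz inequality, these parts contribute $O(\sqrt{\ell h})$.
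\end{proof}

We have $(\tr R\Sigma)_x=\tr(\delta L\,R\Sigma)$. As $x\to+\infty$ and $x\to-\infty$, the matrix $R$ tends to $\diag(1,a_p)$ and $\diag(a_p,1)$ respectively, while $\Sigma\to\sigma_3$. Hence, away from the eigenvalues,
\begin{equation}\label{wronski}
\int\tr(\delta L\,R\Sigma)\,dx=2(1-a_p).
\end{equation}
In particular, the function
\begin{equation}\label{Phi}
\Phi(\zeta)=\int\tr\big(\delta L\,R(\Sigma-\sigma_3)\big)\,dx=2(1-a_p)-\int\tr(\delta L\,R\sigma_3)\,dx
\end{equation}
is holomorphic in $0\le y\le\theta$.

\begin{lem}\label{reduce}
$\displaystyle|\Re\langle\delta w,S\rangle|\lesssim\Big|\Re\int_\cI\Phi(s)\,ds\Big|+\varepsilon\sqrt{\ell h}$.
\end{lem}

\begin{proof}
\emph{Step 1: A residue identity.} By \eqref{exp} and \eqref{period}, we have $\int\Res\tr(\delta L\,\Sigma)\,dx=2i\Re\langle\delta w,S\rangle$. By \eqref{wronski} and its reflection, $\int\Res\tr(\delta L\,\mathcal R\Sigma)\,dx=0$. Since $\tr(\delta L(\mathcal R-I)\sigma_3)$ has no poles, we obtain
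\begin{equation}\label{key}
2i\Re\langle\delta w,S\rangle=-\int\Res\tr\big(\delta L\,(\mathcal R-I)(\Sigma-\sigma_3)\big)\,dx .
\end{equation}
We split $\mathcal R-I=(E-I)+V(\mathcal G-I)U^{-1}$, where $E=VU^{-1}$ is rational in $\lambda$.

\emph{Step 2: The rational part.} By \eqref{T}, $E\to e^{\pm i\alpha\sigma_3}$ as $s\to\pm\infty$. Here $\alpha(x)$ is the sum of the angles $\vartheta$ in $V$ minus the corresponding sum for $U$. The function $\alpha$ is continuous and tends to $0$ as $x\to\infty$. Since $\mathcal R$ has no poles, \eqref{period} gives
$$
2i\sin\alpha=\Res E_{11}=-\sum_{i,j}\Res\big(V_{1i}(U^{-1})_{j1}(\mathcal G-I)_{ij}\big).
$$
By Lemma \ref{basic}(i), Lemma \ref{residue} applies to each term with $r=\infty$. On $\R$ we have $|V_{1i}(U^{-1})_{j1}|\le1$, so Lemma \ref{jump} gives $|\sin\alpha|\lesssim\sqrt{\ell h}$. For small $c_0$, continuity yields $|\alpha|\lesssim\sqrt{\ell h}$. By \eqref{exp} and \eqref{period}, the contribution of $E-I$ to \eqref{key} is $O(\int|\alpha||\delta w||S|\,dx)=O(\varepsilon\sqrt{\ell h})$.

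\emph{Step 3: The remaining part.} It is a sum of terms
$$
\delta L_{ab}\,V_{bi}\,(\mathcal G-I)_{ij}\,(U^{-1})_{jl}\,(\Sigma-\sigma_3)_{la}.
$$
If $a\neq b$, then $\delta L_{ab}$ is a sum of two terms $\varphi(x)\lambda^{\pm1}$ with $\|\varphi\|\lesssim\varepsilon$, and we take $r=2$. If $a=b$, then $\delta L_{ab}=\varphi(x)$ with $\|\varphi\|_{L^1}\lesssim\varepsilon$, and we take $r=\infty$. Let $F$ be the product of all factors other than $\varphi$ and $(\mathcal G-I)_{ij}$. By Lemma \ref{basic}, $\|F\|_{L^r}\lesssim1$ on $\Omega$.

The index changes an even number of times around the cycle $a,b,i,j,l,a$. So $F$ is even if $i=j$ and odd if $i\ne j$. In the odd case there are three possibilities:
\begin{itemize}
\item $F$ contains an off-diagonal entry of $V$ or $U^{-1}$;
\item $a\ne b$, and $F$ contains a diagonal entry of $\Sigma-\sigma_3$;
\item $a=b$, and $F$ contains an off-diagonal entry of $\Sigma$.
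\end{itemize}
In each of them, Lemma \ref{basic} gives $\|F\|_{L^r}\lesssim q(s)$ for $|y|=\theta$. Thus Lemma \ref{residue} applies. Up to an error $O(\varepsilon\sqrt{\ell h})$, the sum of these terms in \eqref{key} is
$$
-\frac1{2\pi i}\int_\cI\int\tr\big(\delta L\,(R-R^\#)(\Sigma-\sigma_3)\big)\,dx\,ds=-\frac1{\pi i}\Re\int_\cI\Phi\,ds .
$$
The last equality uses $\delta L^\#=\delta L$ and $(\Sigma-\sigma_3)^\#=-(\Sigma-\sigma_3)$.
\end{proof}

Estimating $\Phi$ directly on the real axis would cost the same amount for every soliton, however small. We therefore move to height $h$. There $\Sigma$ may have poles, and we replace it by an orthogonal reflection.

\begin{lem}\label{height}
$\displaystyle\Big|\Re\int_\cI\Phi(s)\,ds\Big|\lesssim\mu+\varepsilon\sqrt\mu$.
\end{lem}

\begin{proof}
The set $\cI$ has at most $\ell$ endpoints. On the vertical segments above them, $|\Phi|\lesssim\varepsilon$ by Lemma \ref{basic}(ii) and (iv). So we may replace $\Phi(s)$ by $\Phi(s+ih)$ at a cost $O(\varepsilon\ell h)=O(\mu)$. From now on $\zeta=s+ih$.

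\emph{Step 1: Localization of the Jost functions.} Let $n^S$ and $n^w=Rn^S$ be the second columns of $U$ and $M_w$. Put
$$
\rho=\frac{|n^S_1|}{|n^S|}+\frac{|n^w_1|}{|n^w|},\qquad e(s)=h+\big|\log|B|\big|+\big|\log|a_p|\big| .
$$
By \eqref{energy}, $h\cosh s\int\rho^2dx\lesssim e(s)$. We claim that $\int_\cI e\,ds\lesssim\mu$.

The term with $B$ is controlled by \eqref{green}. By \eqref{energy}, the superharmonic function $Ch-\log|a_p|$ is nonnegative for $h\le y\le\theta$. By Lemma \ref{basic}(iii), it is $O(h)$ for $y=\pi/2$. The Poisson inequality shows that its integral over any unit interval of the line $y=h$ is $O(h)$. This proves the claim.

\emph{Step 2: An approximate form of \eqref{wronski}.} Let $P$ be the orthogonal projection onto $n^S$, and put $P^\perp=I-P$ and $\Xi=I-2P$. Then $|\Xi-\sigma_3|\lesssim\rho$. With $H$ the Hermitian part of $L_S$, we have $P_x=[L_S,P]+2PHP^\perp$. Hence
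$$
(\tr R\Xi)_x=\tr(\delta L\,R\Xi)-4\tr\big(P^\perp RP\cdot PHP^\perp\big).
$$
Since $|n^w|\lesssim|n^S|$, we have $|P^\perp RP|=|P^\perp n^w|/|n^S|\lesssim\rho$. By \eqref{herm},
$$
|PHP^\perp|\lesssim h\big(\rho\cosh s+|S|\sqrt{\cosh s}\big).
$$
So the last term in the identity has integral $O(e(s))$. If $B(\zeta)\ne0$, then $\Xi\to\sigma_3$ as $x\to\pm\infty$. Therefore $\int\tr(\delta L\,R\Xi)\,dx=2(1-a_p)+O(e(s))$, and \eqref{Phi} becomes
$$
\Phi(s+ih)=\int\tr\big(\delta L(s)\,R\,(\Xi-\sigma_3)\big)\,dx+O(e(s)).
$$
Here we have also replaced $\delta L(s+ih)$ by $\delta L(s)$. This costs $O(h\sqrt{\cosh s}\int|\delta w|\rho\,dx)=O(e(s))$.

\emph{Step 3: Conclusion.} Since $\delta L(s)^\dagger=\delta L(s)$ and $(\Xi-\sigma_3)^\dagger=-(\Xi-\sigma_3)$, taking the real part replaces $R$ by $\frac12(R-R^\dagger)$. By Lemma \ref{jump} and Step 1, the off-diagonal part of $\delta L$ contributes at most a constant times
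$$
\int|\delta w|\Big(\int_\cI|R-R^\dagger|^2ds\Big)^{1/2}\Big(\int_\cI\rho^2\cosh s\,ds\Big)^{1/2}dx\lesssim\varepsilon\sqrt h\,\sqrt{\mu/h}=\varepsilon\sqrt\mu .
$$
The diagonal part contributes $O(\varepsilon\sqrt{\ell h})$.
\end{proof}

Lemmas \ref{reduce} and \ref{height} prove \eqref{aim}.

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
First let $\Lambda$ be finite, let the data be smooth and compactly supported, and let $S$ be the matched solution. If $\ell D\ge c_0$, then \eqref{mainbound} follows from $\|w-S\|^2\le4Q_0$. Otherwise, \eqref{aim} gives at every time
$$
\varepsilon^2=D-2\Re\langle\delta w,S\rangle\lesssim\mu+\varepsilon\sqrt\mu .
$$
Hence $\varepsilon^2\lesssim\mu$. Letting $h$ decrease to $D$ proves \eqref{mainbound}.

For general data, take smooth compactly supported data converging to $w(0)$ in $L^2$. By \eqref{deriv} and Hurwitz's theorem, they have families of eigenvalues converging to $\Lambda$. In the proof of Proposition \ref{match}, each kernel is a line. By induction, these lines and the matrices $R_k$ at the origin converge. So the matched solutions converge pointwise to the matched solution of $w$. Theorem \ref{Candy} and Fatou's lemma give \eqref{mainbound} for this solution.

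Finally, let $\Lambda$ be infinite, and let $S^{(N)}$ be the matched solution for its first $N$ members. For $N'>N$, the matched solution of $S^{(N')}$ for these members is again $S^{(N)}$. Therefore, with $D_N=4\sum_{j>N}\gamma_j$,
$$
\sup_t\|S^{(N')}-S^{(N)}\|^2\lesssim\ell D_N+\sum_j\min(\gamma_j,D_N).
$$
The right side tends to $0$ as $N\to\infty$, by dominated convergence. The limit $S$ of the $S^{(N)}$ is a solution with $a_S=\prod b_j$ and $Q(S)=4\sum\gamma_j$. The bound \eqref{mainbound} for $w-S^{(N)}$, whose deficit is $D+D_N$, passes to the limit.
\end{proof}

The last paragraph applies to any sequence of B\"acklund transformations of type (i). So every family with $\sum\gamma_j<\infty$ and bounded $s_j$ is the family of eigenvalues of a pure soliton solution.

\begin{proof}[Proof of Theorem \ref{lip}]
If $\epsilon=0$, take $S=S_0$. If $N\epsilon>c_0$, take $S=0$. The latter case cannot occur when $\epsilon^2\le\min\gamma_j/(CN)$ with $C$ large, because $\min\gamma_j\le Q_0/(4N)$.

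Otherwise apply Theorem \ref{main} to the family from Lemma \ref{deficit}, taking $S=0$ if that family is empty. We obtain $\sup_t\|w-S\|^2\lesssim ND$. This is $O(N^3\epsilon^2)$ in general and $O(N^2\epsilon^2)$ under the extra hypothesis. The bound on $a_{S_0}(\zeta)=a_{S_0}(\zeta)-a_w(\zeta)$ follows from \eqref{atau}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{infinite}]
Since $\sum\gamma_j<\infty$, we have $\sup\gamma_j<\pi$. For large $X$, choose a finite family of eigenvalues of $S_0$ with $|s_j|\le X$ and with deficit $D_X\le4\sum_{|s_j|>X}\gamma_j+X^{-2}$. By hypothesis, $XD_X\to0$ as $X\to\infty$. So the right side of \eqref{mainbound} for this family tends to $0$. Fix $X$ large. For small $\epsilon$, Hurwitz's theorem gives a nearby family of eigenvalues of $w$, whose deficit is close to $D_X$. Apply Theorem \ref{main} to it.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
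Let $\gamma=1/(4N+4)$ and $\zeta_j=s_j+i\gamma$, where $s_j=\sigma^{2^j}$ for $0\le j\le N$ and $\sigma>0$ is small. We first recall the classical position shifts \cite{KM}.

Let $S$ be a pure soliton solution whose eigenvalues form a subset of the $\zeta_j$. By the proof of Theorem \ref{main} with $D=0$, it equals its matched solution for any ordering of the eigenvalues. The kernel of $M_S(\zeta_k)$ is spanned by $\phi^{(k)}=(c_ke^{\Theta(\zeta_k)},e^{-\Theta(\zeta_k)})^t$ for some constant $c_k\ne0$. Thus $S$ is obtained from zero by B\"acklund transformations with the vectors $T_{k-1}\cdots T_1(\zeta_k)\phi^{(k)}$, in any order. All choices of the constants $c_k$ occur.

Fix $j$, put $x=\xi-t\tanh s_j$, and let $t\to\pm\infty$. For $k\ne j$, the direction of $\phi^{(k)}$ tends to $e_2$ if $\pm(s_k-s_j)>0$, and to $e_1$ otherwise. Perform these transformations first. By induction, their factors tend to $\diag(1,b_k)$ or $\diag(b_k,1)$ respectively, and the potential \eqref{BT} tends to zero. So $S\to0$ locally uniformly in $\xi$ if $\zeta_j$ is not an eigenvalue of $S$. If it is one, then $|S|^2$ tends to the density of a single soliton of charge $4\gamma$, centered at a point $\xi_j^\pm$, where
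$$
\xi_j^+-\xi_j^-=\frac2{\sin\gamma\cosh s_j}\sum_{k\ne j}\sgn(s_k-s_j)\,g_k(\zeta_j).
$$
The sum runs over the eigenvalues of $S$ and does not involve the constants $c_k$.

Let $w$ be a pure soliton solution with all $N+1$ eigenvalues, so that $Q(w)=1$. Let $S$ omit the eigenvalues with indices in a nonempty set $\mathcal K$. By \eqref{green}, $g_k(\zeta_j)=2^{\min(j,k)}\log(1/\sigma)+O_N(1)$. For $j\notin\mathcal K$, the sums above for $w$ and for $S$ therefore differ by
$$
\Big(\sum_{k\in\mathcal K,\,k<j}2^k-2^j\,\#\{k\in\mathcal K:k>j\}\Big)\log\frac1\sigma+O_N(1).
$$
The bracket is a nonzero integer, because $\sum_{k<j}2^k<2^j$. The widths of the solitons stay bounded as $\sigma\to0$.

Fix $\sigma$ small in terms of $N$. Then, for every $j$ and at least one sign of $t$, a bounded window moving with the $j$th soliton of $w$ eventually contributes at least $2\gamma$ to $\|w-S\|^2$. These windows separate as $t\to\pm\infty$, and one sign serves at least half of the indices. Hence $\sup_t\|w-S\|^2\ge(N+1)\gamma=1/4$.

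It remains to choose the constants of $w$. Perform the transformation at $\zeta_0$ first, and let its constant tend to infinity while the others are fixed. The first factor tends to $\diag(b_0,1)$. So $w(0)$ converges pointwise, and hence weakly, to $S_0(0)$ for an $N$-soliton $S_0$ with eigenvalues $\zeta_1,\dots,\zeta_N$. Consequently $\|w(0)-S_0(0)\|^2\to Q(w)-Q(S_0)=1/(N+1)<2/N$.
\end{proof}

\end{document}
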